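# Beta integrals on half-lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sarkissian and Spiridonov obtained a complex beta integral from the hyperbolic one in the limit $b\to\mathrm i$. We let $b^2$ approach any nonzero real number along any sequence in the upper half-plane. The limits are labelled by totally ordered lattices of rank one or two, and every such lattice occurs at every boundary point. Rank two gives new beta integrals, among them a deformation of the complex beta integral with a free base $p$. All of them are cases of one evaluation formula on the root system $C_m$, which we prove directly. We also extend the $W(E_7)$ transformation to these limits.

## 1. Introduction

Euler's beta integral has many descendants in which the gamma function is generalized while the evaluation remains a product. One of them is the hyperbolic beta integral [14]

$$
\int_{-\mathrm i\infty}^{\mathrm i\infty}\frac{\prod_{k=1}^6\gamma^{(2)}(g_k\pm z)}{\gamma^{(2)}(\pm2z)}\frac{dz}{2\mathrm i\sqrt{\omega_1\omega_2}}=\prod_{j<k}\gamma^{(2)}(g_j+g_k),\qquad \sum_kg_k=Q:=\omega_1+\omega_2. \tag{1}
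$$

Here $f(a\pm z)=f(a+z)f(a-z)$, and $b^2=\omega_1/\omega_2$ lies in the upper half-plane. With $q=e^{2\pi\mathrm ib^2}$ and $\tilde q=e^{-2\pi\mathrm i/b^2}$,

$$
\gamma^{(2)}(z)=e^{-\frac{\pi\mathrm i}{2\omega_1\omega_2}\left((z-Q/2)^2-(\omega_1^2+\omega_2^2)/12\right)}\frac{(\tilde qe^{2\pi\mathrm iz/\omega_1};\tilde q)_\infty}{(e^{2\pi\mathrm iz/\omega_2};q)_\infty}.
$$

This function satisfies $\gamma^{(2)}(z)\gamma^{(2)}(Q-z)=1$ and $\gamma^{(2)}(z+\omega_{1,2})=2\sin(\pi z/\omega_{2,1})\gamma^{(2)}(z)$.

Sarkissian and Spiridonov [12] put $b=\mathrm i+\delta$, let $\delta\to0^+$, and obtained

$$
\frac1{8\pi}\sum_{N\in\mathbb Z+\nu}\int_{\mathbb R}(y^2+N^2)\prod_{k=1}^6\mathbf\Gamma_0(y_k\pm y,N_k\pm N)\,dy=\prod_{j<k}\mathbf\Gamma_0(y_j+y_k,N_j+N_k). \tag{2}
$$

Here $\mathbf\Gamma_0(y,N)=\Gamma(\frac{N+\mathrm iy}2)/\Gamma(1+\frac{N-\mathrm iy}2)$, $\nu\in\{0,\frac12\}$, $N_k\in\mathbb Z+\nu$, $\operatorname{Im}y_k<0$, $\sum y_k=-2\mathrm i$ and $\sum N_k=0$.

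The limit of the gamma function appeared earlier in [2]. Derkachov and Manashov [5] found (2) and its $C_m$ version independently. Later work treats root systems and the rational limit $b\to1$ [13], and limits to complex Euler integrals [3]. These papers approach $b^2=\pm1$ transversally to the real axis. The conclusion of [12] asks about the most general approach of $q$ and $\tilde q$ to the unit circle.

A tangential approach to $b^2=-1$ already gives a new formula. Let $\operatorname{Im}\tau>0$ and $p=e^{2\pi\mathrm i\tau}$. For $N=j+l\tau$ with $j,l\in\mathbb Z$, put

$$
\mathbf\Gamma_p(y,N)=\mathrm i^{jl}e^{\pi ly/2}\,\frac{\Gamma(\frac{N+\mathrm iy}2)}{\Gamma(1+\frac{N-\mathrm iy}2)}\,\frac{(pe^{\pi\mathrm i(N-\mathrm iy)};p)_\infty}{(pe^{\pi\mathrm i(N+\mathrm iy)};p)_\infty}. \tag{3}
$$

Let $\nu=\nu_1+\nu_2\tau$ with $\nu_1,\nu_2\in\{0,\frac12\}$. Take $N_k\in\nu+\mathbb Z+\mathbb Z\tau$ and $y_k$ with

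$$
\sum N_k=0,\qquad\sum y_k=-2\mathrm i,\qquad\operatorname{Im}y_k<0,\qquad|\operatorname{Re}y_k|<d:=\tfrac12\operatorname{Im}\tau.
$$

We shall prove that

$$
\frac1{8\pi}\sum_{N\in\nu+\mathbb Z+\mathbb Z\tau}\int_{C_d}(y^2+N^2)\prod_{k=1}^6\mathbf\Gamma_p(y_k\pm y,N_k\pm N)\,dy=(-1)^{2\nu_2}\prod_{j<k}\mathbf\Gamma_p(y_j+y_k,N_j+N_k), \tag{4}
$$

where $C_d$ is the broken line $-d-\mathrm i\infty\to-d\to d\to d+\mathrm i\infty$. Formula (2) is the case $p=0$.

More generally, we attach a gamma function to any lattice with two translation-invariant orderings. Theorem 1 evaluates the corresponding $C_m$ beta integral. Theorem 2 determines which of these integrals are limits of (1), at rational and irrational boundary points alike. Theorem 3 gives the $W(E_7)$ transformation.

Several ideas come from earlier work. Gamma functions are attached to rational wedges of a lattice in [6], and sums over a lexicographically ordered lattice underlie the multiple $\wp$-functions of [8]. Splitting a beta integral into products of series is standard; see [7]. The determinant approach follows [1, 10], and relation (18) below is of the type studied by Tarasov [15]. The new point is that the ordering may be arbitrary. It may even be dense, so that no difference equation is available.

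## 2. Gamma function of a half-lattice

Let $\Lambda$ be a nonzero discrete subgroup of $\mathbb C$. A *half* of $\Lambda$ is a subset $P$ with $P+P\subset P$ and $P\cup(-P)=\Lambda$. Its *kernel* is $K=P\cap(-P)$, and $P$ totally orders $\Lambda/K$. We call $P$ *strict* if $K=0$.

In rank two a half is either strict, or equal to $\Lambda$, or *rational*. The last means that $P=\{\ell\ge0\}$ for a surjective homomorphism $\ell:\Lambda\to\mathbb Z$. A strict half is *irrational* if it is cut out by a half-plane whose boundary meets $\Lambda$ only at $0$.

For a subset $L\subset\Lambda$ containing $0$, put

$$
\sigma_L(x)=x\prod_{\lambda\in L\setminus0}\Big(1+\frac x\lambda\Big)e^{-x/\lambda+x^2/2\lambda^2},\qquad \sigma=\sigma_\Lambda,\qquad\Gamma_P=1/\sigma_P.
$$

Thus $\sigma$ is the Weierstrass function, $\sigma_0(x)=x$, and $\sigma_{\omega\mathbb Z}(x)=\frac\omega\pi e^{\pi^2x^2/6\omega^2}\sin\frac{\pi x}\omega$. Multiplying the products gives

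$$
\Gamma_P(x)\Gamma_P(-x)=-\frac1{\sigma(x)\sigma_K(x)},\qquad\Gamma_{-P}(x)=-\Gamma_P(-x). \tag{5}
$$

Let $\eta$ be the quasi-period map of $\sigma$. Let $\chi$ be an integer-valued quadratic form on $\Lambda$ that is even exactly on $2\Lambda$, such as $j^2$ or $j^2+jl+l^2$ in a basis. Extend both to $\frac12\Lambda$. On the group of pairs $\mathbf x=(x,x')$ with $N(\mathbf x):=x-x'\in\frac12\Lambda$, define the quadratic form

$$
h(\mathbf x)=\pi\mathrm i\,\chi(N)+\tfrac12\eta(N)(x+x').
$$

For $N\in\Lambda$, quasi-periodicity reads $\sigma(x)=e^{h(\mathbf x)}\sigma(x')$.

A *triple* $(\Lambda,P,P')$ consists of $\Lambda$ and two of its halves, with kernels $K$ and $K'$. Its gamma function is

$$
\mathbf\Gamma(\mathbf x)=e^{h(\mathbf x)/2}\,\sigma(x')\,\Gamma_P(x)\,\Gamma_{P'}(x'),\qquad N(\mathbf x)\in\Lambda. \tag{6}
$$

Its poles are the points of $(-P)\times(-P')$.

A comparison of zeros and poles places the known gamma functions in this family, up to elementary factors. Two rational halves with different kernels give the lens space functions of [11]. Two equal rational halves give the function of [7]. A rational $P$ with $P'=\Lambda$ gives the $q$-gamma function of Rahman's integral [9]. Strict halves of $\mathbb Z$ give the complex and rational cases. Strict halves in rank two give the new cases.

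All formulas are homogeneous. In estimates and limits we therefore scale the shortest nonzero vector of $\Lambda$ to have length $1$. Convergence of triples means convergence of $\Lambda$, $P$, $P'$ as closed subsets of $\mathbb C$.

**Lemma 1.**

(a) Every sequence of triples has a convergent subsequence. Along a convergent sequence the kernels converge, and $\sigma$, $\sigma_P$, $\sigma_K$ converge locally uniformly.

(b) A strict half in rank two is a limit of rational halves, and also of irrational ones.

(c) A triple of rank one is a limit of triples of rank two with the same kernels.

*Proof.* Part (a) follows from uniform discreteness and the uniform bound $\sum_{|\lambda|>s}|\lambda|^{-3}=O(1/s)$.

For (b), the convex hull of finitely many nonzero elements of $P$ does not contain $0$. Otherwise a combination with positive integer coefficients would vanish, contradicting $K=0$. These elements thus lie in an open half-plane, whose boundary can be tilted to either type.

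For (c), rotate so that $\Lambda=\mathbb Z$. Use $\mathbb Z+\mathrm is\mathbb Z$ with $s\to\infty$, and adjoin to each half all lattice points with positive imaginary part. ∎

## 3. General beta integral

Fix $m\ge1$, $n=2m+4$ and $\nu\in\frac12\Lambda$. The parameters are pairs $\mathbf a_k=(a_k,a_k')$ with

$$
N(\mathbf a_k)\in\nu+\Lambda,\qquad\sum_{k=1}^n\mathbf a_k=0.
$$

They are *generic* if the $2n$ points $\pm a_k$ are distinct modulo $\Lambda$.

For a subgroup $L\subset\Lambda$, put $\wp_L=-(\log\sigma_L)''$. Let $V_m(L)$ be the space with basis $e_s=\sigma_L^{2m}\wp_L^s$, $0\le s\le m$. We use the classical identities

$$
\sigma_L(2u)=-\sigma_L(u)^4\wp_L'(u),\qquad\det\big(e_s(x_i)\big)_{i,s=0}^m=\prod_{i<j}\sigma_L(x_i\pm x_j). \tag{7}
$$

Products of $m$ factors $\sigma_L(t\pm u)$ span $V_m(L)$. Define

$$
v_L(u;a)=\frac{\prod_k\sigma_L(u+a_k)-\prod_k\sigma_L(u-a_k)}{\sigma_L(2u)},\qquad v_L(a_j;a)=\prod_{k\ne j}\sigma_L(a_j+a_k).
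$$

For $w\in V_m(K)$ and $w'\in V_m(K')$, consider

$$
I(\mathbf a;w,w')=\int_Cw(u)w'(u')\Delta(\mathbf u)\frac{du}{2\pi\mathrm i},\qquad\Delta(\mathbf u)=\sigma_K(2u)\sigma_{K'}(2u')\prod_{k=1}^n\mathbf\Gamma(\mathbf a_k\pm\mathbf u). \tag{8}
$$

We shall see that the integrand is a function on the Riemann surface

$$
X=\{\mathbf u:N(\mathbf u)\in\nu+\Lambda\}/(K\times K').
$$

For strict halves, $X$ consists of one copy of $\mathbb C$ for each $N\in\nu+\Lambda$, so (8) is a sum of integrals.

The poles lie in $\Pi=\bigcup_k(\mathbf a_k+P\times P')$ and in $-\Pi$. The contour $C$ is the positively oriented boundary of an open set containing the poles in $\Pi$ and none of those in $-\Pi$. It must be piecewise smooth, stay at a positive distance from the poles, and have uniformly bounded length in unit discs. Such contours exist for generic parameters.

**Theorem 1.** For every triple, all generic parameters and all $t,t'\in\mathbb C$,

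$$
\begin{aligned}
&\frac1{m!}\int_{C^m}\prod_{i<j}\sigma_K(u_i\pm u_j)\sigma_{K'}(u_i'\pm u_j')\prod_{i=1}^m\sigma_K(t\pm u_i)\sigma_{K'}(t'\pm u_i')\Delta(\mathbf u_i)\frac{du_i}{2\pi\mathrm i}\\
&\qquad=-2^m\,v_K(t;a)\,v_{K'}(t';a')\prod_{1\le j<k\le n}\mathbf\Gamma(\mathbf a_j+\mathbf a_k).
\end{aligned}\tag{9}
$$

The integral converges absolutely.

The proof occupies the rest of this section.

### 3.1. Factorization and convergence

Put

$$
F(u)=\prod_k\frac{\sigma(u+a_k)}{\sigma(u-a_k)},\qquad\phi(u)=\sigma_K(2u)w(u)\prod_k\sigma(u-a_k)\Gamma_P(a_k\pm u).
$$

Define $F'$ and $\phi'$ in the same way from the primed data. Let $\Sigma=\sum_kh(\mathbf a_k)$. The balancing condition gives $\sum_kh(\mathbf u+\mathbf a_k)=\sum_kh(\mathbf u-\mathbf a_k)=nh(\mathbf u)+\Sigma$. Hence

$$
F(u)=F'(u'),\qquad w(u)w'(u')\Delta(\mathbf u)=F(u)\phi(u)\phi'(u'). \tag{10}
$$

The poles of $\phi$ lie in the sets $-a_k-P$, and $\phi$ has zeros on $a_k+(\Lambda\setminus P)$. By (5) and the balancing condition,

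$$
\phi(u)=r(u)\prod_{\lambda\in P}R(u+\lambda),\qquad r(u)=\frac{\sigma_K(2u)w(u)}{\prod_k\sigma_K(u-a_k)},\qquad R(u)=\prod_k\frac{u-a_k}{u+a_k}. \tag{11}
$$

Likewise $1/F(u)=\prod_{\lambda\in\Lambda}R(u+\lambda)$. Since $\sum a_k=0$, we have $R(u)=1+O(u^{-3})$, so these products converge absolutely. In particular $\phi$ is $K$-periodic, and the integrand of (8) is defined on $X$.

Write $\rho_L(u)=\sum_{\lambda\in L}(1+|u+\lambda|)^{-3}$.

**Lemma 2.** Suppose that $|a_k|\le A$ with $A\ge2$, and that the coefficients of $w$ are bounded by $1$. If $u$ is at distance at least $\varepsilon$ from all the sets $\pm a_k+\Lambda$, then

$$
|F(u)|\le B,\qquad|\phi(u)|\le B\rho_K(u),\qquad B=\exp(cA^2\log A),
$$

where $c$ depends only on $m$ and $\varepsilon$.

*Proof.* There are $O(A^2)$ points $\lambda$ with $|u+\lambda|<2A$, and for these $|R(u+\lambda)|^{\pm1}\le(3A/\varepsilon)^n$. For the others, $\log R(u+\lambda)=O(A^3|u+\lambda|^{-3})$, and these terms sum to $O(A^2)$. This bounds $F$ and the product in (11).

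It remains to bound $r$. Suppose first that $\operatorname{dist}(u,K)\ge2A$. By (7),

$$
r=-\wp_K'\,f(\wp_K)\prod_k\frac{\sigma_K(u)}{\sigma_K(u-a_k)},
$$

where $f$ is a polynomial of degree at most $m$. At distance at least $1$ from $K$, we have $|\wp_K'|=O(\rho_K)$ and $\wp_K=O(1)$, with absolute constants. For the latter bound, sum $\wp_K$ along rows parallel to a shortest vector of $K$, which gives its usual expansion in $\sin^{-2}$. In the logarithm of the last product the terms linear in $a_k$ cancel, and the Taylor remainder is $O(A^2)$.

If $\operatorname{dist}(u,K)<2A$, periodicity allows us to assume $|u|<2A$. Then $\rho_K(u)\ge(1+2A)^{-3}$. For $|x|\le5A$, the canonical product gives $\log|\sigma_K(x)|\le cA^2\log A$. It gives the same bound for $-\log|\sigma_K(x)|$ when $\operatorname{dist}(x,K)\ge\varepsilon$. Cauchy's estimates then bound $w$, and hence $r$. ∎

For $4n\varepsilon<1$, the excluded discs form clusters of diameter at most $4n\varepsilon$. By the maximum principle, the integrand of (8) is therefore $O(\rho_K(u)\rho_{K'}(u'))$ at any fixed distance from its poles, locally uniformly in the parameters. The integral of this majorant over $X$, with respect to area, is

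$$
\int_{\mathbb C/\Lambda}\rho_\Lambda(u)\rho_\Lambda(u-\nu)\,d^2u<\infty.
$$

The majorant varies by a bounded factor on unit discs, so (8) converges absolutely. Expanding the determinants (7) gives the same for (9).

For generic parameters, $I$ is the sum of the residues in $\Pi$. To see this, apply Stokes' formula with compactly supported cut-off functions that exhaust $X$, have uniformly bounded gradients, and are constant near each pole. The error tends to zero because the majorant is integrable. The same argument shows that the sum of all residues on each component of $X$ is zero.

Summing the residues with the help of (10) gives

$$
I=\sum_{k=1}^n\frac{\prod_j\sigma(a_k+a_j)}{\prod_{j\ne k}\sigma(a_k-a_j)}\,S(a_k)S'(a_k'),\qquad S(u)=\sum_{\lambda\in\Lambda/K}\phi(u+\lambda). \tag{12}
$$

**Lemma 3.** At generic parameters, $I$ is jointly continuous in the triple, the parameters, and the coefficients of $w$ and $w'$.

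*Proof.* Write $S(a_k)$ as a mean over a small circle. By Lemma 2, the cosets of $K$ that miss the disc $|\lambda|\le s$ contribute $O(1/s)$, uniformly. The finitely many other terms converge by Lemma 1(a). Now use (12). ∎

### 3.2. A bilinear form

On $V_m(L)$ define

$$
\langle w,\tilde w\rangle_L=\sum_{k=1}^n\frac{\sigma_L(2a_k)w(a_k)\tilde w(a_k)}{\prod_{j\ne k}\sigma_L(a_k\pm a_j)}.
$$

Let $G_L$ be its matrix in the basis $e_s$, and let $\operatorname{cof}$ denote the matrix of cofactors. We use Andréief's identity in the following form. If $e$ and $e'$ are columns of $m+1$ functions and $\mathcal I=\int e\,e'^{\mathsf T}d\mu$, then

$$
e(t)^{\mathsf T}(\operatorname{cof}\mathcal I)\,e'(t')=\frac1{m!}\int\det\big(e(t),e(u_1),\dots,e(u_m)\big)\det\big(e'(t'),e'(u_1'),\dots,e'(u_m')\big)\,d\mu^m. \tag{13}
$$

**Lemma 4.** We have $v_L\in V_m(L)$. Regarding $v_L$ as a column of coefficients,

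$$
\operatorname{cof}G_L=-\frac{2^m\,v_Lv_L^{\mathsf T}}{\prod_{j<k}\sigma_L(a_j+a_k)}. \tag{14}
$$

*Proof.* By continuity we may take $L$ of rank two, and we drop the subscript. If $f$ is odd and entire and $f/\sigma^n$ is elliptic, then $f/\sigma^n$ is $\wp'$ times a polynomial in $\wp$ of degree at most $m$. Thus

$$
f\in\sigma(2u)V_m. \tag{15}
$$

This shows that $v\in V_m$.

Next, $\langle v,w\rangle$ is the sum of the residues of the elliptic function $\sigma(2u)w(u)/\prod_k\sigma(u-a_k)$, so it vanishes. Hence $\operatorname{cof}G=c\,vv^{\mathsf T}$ for a scalar $c$. Applying (13) and (7) with $t=a_{n-1}$ and $t'=a_n$ gives

$$
c\,v(a_{n-1})v(a_n)=Y_m:=(-1)^{m(m+1)/2}\sum_J\prod_{i\in J}\frac{\sigma(2a_i)}{\prod_{j\notin J}\sigma(a_j\pm a_i)}.
$$

Here $J$ runs over the $m$-element subsets of $\{1,\dots,2m+2\}$, and $j$ runs over the complement in this set.

We claim that

$$
Y_m=2^m\frac{\sigma(a_1+\dots+a_{2m+2})}{\prod_{i<j\le2m+2}\sigma(a_i+a_j)}.
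$$

By symmetry, $Y_m$ has no poles at $a_i=a_j$. The ratio of the two sides is therefore elliptic in $a_1$, with at most one simple pole. So it is independent of $a_1$, and by symmetry it is constant.

At $a_1+a_2=0$, only the sets $J$ containing exactly one of $1,2$ contribute to the residue. They give $2Y_{m-1}(a_3,\dots,a_{2m+2})/\prod_{j=3}^{2m+2}\sigma(a_j\pm a_1)$. The right side obeys the same recursion, and $Y_0=1$. This proves the claim. Since $a_1+\dots+a_{2m+2}=-a_{n-1}-a_n$, it gives (14). ∎

### 3.3. The determinant

Assume now that $\Lambda$ has rank two. The function $S(u)\prod_k\sigma(u+a_k)$ is entire in $(u,a)$, by Lemma 2 and the maximum principle. It is odd because $\phi(-u)=-F(u)\phi(u)$. By (15),

$$
S(u)=\frac{\sigma(2u)\,(Mw)(u)}{\prod_k\sigma(u+a_k)},
$$

where $M=M_P(a):V_m(K)\to V_m(\Lambda)$ is linear. Its matrix is entire on the hyperplane $\sum a_k=0$.

We have $Mv_K=v_\Lambda$. Indeed, put $x_\lambda=\prod_{\kappa\in K}R(u+\lambda+\kappa)$ for $\lambda\in\Lambda/K$. For $w=v_K$, formula (11) gives

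$$
S(u)=\sum_\lambda(1-x_\lambda)\prod_{\mu>\lambda}x_\mu=1-\prod_\lambda x_\lambda=1-\frac1{F(u)}.
$$

The middle equality telescopes for finite ordered sets. It extends to $\Lambda/K$ by dominated convergence, since $\sum|1-x_\lambda|<\infty$.

Define $U:V_m(\Lambda)\to V_m(\Lambda)$ by $(UT)(u)=e^{2mh(\mathbf u)+\Sigma}T(u')$, where $u'=u-\nu$. This map preserves $V_m(\Lambda)$ because $e^{2h(\mathbf u)}\sigma(t'\pm u')=e^{-2h(\mathbf t)}\sigma(t\pm u)$ whenever $N(\mathbf t)=\nu$. With $M'=M_{P'}(a')$, quasi-periodicity gives $S'(u')=\sigma(2u)(UM'w')(u)/\prod_k\sigma(u+a_k)$. So (12) becomes

$$
I(\mathbf a;w,w')=\langle Mw,UM'w'\rangle_\Lambda. \tag{16}
$$

By (10), $Uv_\Lambda(\cdot\,;a')=v_\Lambda(\cdot\,;a)$. Applying $U$ to the determinant in (7) gives

$$
\det U=e^{(m+1)\Sigma}=\prod_{j<k}e^{h(\mathbf a_j+\mathbf a_k)/2}. \tag{17}
$$

**Lemma 5.** For every half $P$,

$$
\det M_P(a)=\prod_{j<k}\sigma(a_j+a_k)\Gamma_P(a_j+a_k).
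$$

*Proof.* Denote the two sides by $D(a)$ and $D_0(a)$.

*Inversion.* Take $P'=-P$, $\nu=0$ and $a'=a$. The components of $X$ are indexed by $N\in\Lambda/K$. Points of $\Pi$ have $N\ge0$, and points of $-\Pi$ have $N\le0$. A component with $N<0$ contributes nothing to $I$. One with $N>0$ contributes the sum of all its residues, which is zero.

On the remaining component, $\mathbf\Gamma(x,x)=1/\sigma_K(x)$ by (5). Hence $I=\langle w,w'\rangle_K$. Also $M_{-P}(a)=M_P(-a)$ by (5). Thus (16) yields

$$
M_P(a)^{\mathsf T}G_\Lambda M_P(-a)=G_K. \tag{18}
$$

Take cofactors, and use (14) together with $(\operatorname{cof}M)^{\mathsf T}v_\Lambda=(\det M)v_K$. We obtain

$$
D(a)D(-a)=\prod_{j<k}\frac{\sigma(a_j+a_k)}{\sigma_K(a_j+a_k)}=D_0(a)D_0(-a). \tag{19}
$$

*Zeros.* The entire function $D_0$ has simple zeros on the distinct hyperplanes $a_j+a_k=\mu$ with $\mu\in P\setminus K$, and no other zeros. At a general point of such a hyperplane, the poles of $\phi$ on $-a_j-P$ are cancelled by its zeros on $a_k+(\Lambda\setminus P)$. Then $S$ is regular at $-a_j$, so $(Mw)(-a_j)=0$ for every $w$, and $D=0$. Hence $D/D_0$ is entire. By (19) it has no zeros.

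*Growth.* Fix $2n+m+1$ points outside $\frac12\Lambda$ with distinct values of $\wp_\Lambda$. For a small fixed $\varepsilon$ and any $a$, at least $m+1$ of them satisfy the hypothesis of Lemma 2. Interpolating $Mw$ at those points gives $\log|D(a)|\le cA^2\log A$. So $D$ has order at most two, as does $D_0$.

By Hadamard's theorem, on each line through the origin we have $D/D_0=\exp(c_0+c_1s+c_2s^2)$. Relation (19) forces $c_2=0$. Also $c_1=0$, since a symmetric function on $\sum a_k=0$ has zero differential at the origin.

At $a=0$, the functions $S$ and $\phi=-\wp_K'f(\wp_K)$ have the same principal part at $u=0$. So $M$ is unitriangular there, and $D(0)=1=D_0(0)$. ∎

*Proof of Theorem 1.* By (7) and (13), the left side of (9) is $e(t)^{\mathsf T}(\operatorname{cof}\mathcal I)e'(t')$, where $\mathcal I$ is the matrix of the bilinear form $I$. In rank two, (16) gives $\mathcal I=M^{\mathsf T}G_\Lambda UM'$. Moreover $v_\Lambda=Mv_K=UM'v_{K'}$. Therefore

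$$
\operatorname{cof}\mathcal I=-\frac{2^m\det M\,\det U\,\det M'}{\prod_{j<k}\sigma(a_j+a_k)}\,v_Kv_{K'}^{\mathsf T}.
$$

Lemma 5, (17) and (6) turn this into (9). Rank one follows from Lemmas 1(c) and 3, with $\chi(j+\mathrm isl)=\chi(j)+jl+l^2$. ∎

## 4. Degenerations of the hyperbolic integral ($b^2\to\mathbb R\setminus\{0\}$)

A *hyperbolic triple* is

$$
\Lambda=\mathbb Z\omega_1+\mathbb Z\omega_2,\qquad P=\mathbb Z_{\ge0}\omega_1+\mathbb Z\omega_2,\qquad P'=\mathbb Z\omega_1+\mathbb Z_{\ge0}\omega_2,
$$

with $\operatorname{Im}(\omega_1/\omega_2)>0$. Write $N(\mathbf x)=n_1\omega_1+n_2\omega_2$ and $z(\mathbf x)=x-n_2\omega_2=x'+n_1\omega_1$. The coordinate $z$ identifies $X$ with $\mathbb C$.

By Hadamard's theorem, the functions

$$
\Gamma_P(x)\,(e^{2\pi\mathrm ix/\omega_2};q)_\infty,\qquad\frac{\sigma(x')\Gamma_{P'}(x')}{(\tilde qe^{2\pi\mathrm ix'/\omega_1};\tilde q)_\infty}
$$

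are exponentials of quadratic polynomials. By (5) and the product formula for $\sigma$, the leading coefficients are

$$
-\frac{\eta(\omega_2)}{4\omega_2}-\frac{\pi^2}{12\omega_2^2}\qquad\text{and}\qquad\frac{\eta(\omega_1)}{4\omega_1}-\frac{\pi^2}{12\omega_1^2}.
$$

Take $\chi=n_1^2+n_1n_2+n_2^2$. Legendre's relation $\eta(\omega_2)\omega_1-\eta(\omega_1)\omega_2=2\pi\mathrm i$ gives

$$
\begin{aligned}
\mathbf\Gamma(\mathbf x)&=\frac{2\pi}{\sqrt{\omega_1\omega_2}}\,\mathrm i^{n_1^2+n_2^2}\,e^{\psi(\mathbf x)-\frac{\pi^2}{12}(x^2/\omega_2^2+x'^2/\omega_1^2)}\gamma^{(2)}(z),\\
\sigma_K(x)&=(-1)^{n_2}\frac{\omega_2}{2\pi}\,e^{\pi^2x^2/6\omega_2^2}\,\frac{\gamma^{(2)}(z+\omega_1)}{\gamma^{(2)}(z)}.
\end{aligned}\tag{20}
$$

There is a symmetric formula for $\sigma_{K'}(x')$. The function $\psi$ is additive, so it cancels from all balanced products. The constant is fixed by the pole at $\mathbf x=0$.

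Choose $s_k,s_k'\in\{0,1\}$ with $\sum s_k=\sum s_k'=m$, and put

$$
w=\prod_k\sigma_K(a_k\pm u)^{s_k},\qquad w'=\prod_k\sigma_{K'}(a_k'\pm u')^{s_k'},\qquad g_k=z(\mathbf a_k)+s_k\omega_1+s_k'\omega_2. \tag{21}
$$

By (20), $I(\mathbf a;w,w')$ is an explicit elementary multiple of

$$
I_h(g)=\int\frac{\prod_{k=1}^n\gamma^{(2)}(g_k\pm z)}{\gamma^{(2)}(\pm2z)}\,dz,\qquad\sum_kg_k=mQ.
$$

The contour separates the cones $g_k+\mathbb Z_{\ge0}\omega_1+\mathbb Z_{\ge0}\omega_2$ from their negatives. For $m=1$ this is the integral in (1), and Theorem 1 with $t=a_1$, $t'=a_1'$ gives its evaluation.

**Theorem 2.** Let $\beta\in\mathbb R\setminus\{0\}$. Every sequence of hyperbolic triples with $b^2\to\beta$ has a convergent subsequence. The possible limits are exactly

$$
(\Lambda,P,P)\ \text{ if }\beta<0,\qquad(\Lambda,P,-P)\ \text{ if }\beta>0,
$$

where $\Lambda$ is arbitrary, of rank one or two, and $P$ is an arbitrary strict half.

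Suppose that the triples converge and that the $\mathbf a_k$ converge to generic parameters. Then $I_h(g)$, normalized as above, converges to the integral (8) of the limiting triple, with $w=\prod(a_k^2-u^2)^{s_k}$ and $w'=\prod(a_k'^2-u'^2)^{s_k'}$.

*Proof.* Compactness and convergence of the integrals follow from Lemmas 1 and 3.

The covolume $|\omega_2|^2\operatorname{Im}b^2$ is at least $\sqrt3/2$, so $\omega_1,\omega_2\to\infty$. The limiting kernels therefore vanish.

Let $\beta<0$. Eventually $\omega_1$ and $-\omega_2$ form an acute angle. A nonzero vector $n_1\omega_1+n_2\omega_2$ with $n_1n_2\le0$ then has length at least $\min|\omega_j|$. So $P$ and $P'$ eventually agree in any fixed disc. For $\beta>0$ the same argument shows that $P'$ and $-P$ agree.

For the converse, the set of limits is closed. By Lemma 1(b,c), it suffices to realize an irrational half. After a rotation this is $\{\lambda\in\Lambda:\operatorname{Im}\lambda\ge0\}$.

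Write the bases of $\Lambda$ with $\operatorname{Im}(\omega_1/\omega_2)>0$ as $\omega_j=x_j+\mathrm iy_j$. The vectors $(y_1,y_2)$ form an $SL_2(\mathbb Z)$-orbit of irrational slope, and such an orbit is dense in $\mathbb R^2$. Indeed, Euclid's algorithm produces arbitrarily small vectors in it. The vectors $(y_1+ky_2,y_2)$ then approximate the whole first axis, whose images under $SL_2(\mathbb Z)$ are dense.

Choose distinct bases with $(y_1,y_2)\to(\beta,1)$. The quantity $y_1x_2-x_1y_2$ is constant and $\Lambda$ is discrete. Hence $|x_2|\to\infty$ and $b^2\to\beta$. Changing the sign of the basis if necessary, assume $x_2\to+\infty$. Then $\{n_1\ge0\}=\{\operatorname{Im}(\lambda\bar\omega_2)\ge0\}$ converges to the prescribed half. ∎

The limit of [12] is $b=\mathrm i+\delta$ with $Q=1$. It gives the triple $(\mathbb Z,\mathbb Z_{\ge0},\mathbb Z_{\ge0})$, and the scaling of parameters used there is of the form (21).

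## 5. Transformation rule

Let $m=2$, so that $n=8$. Write $s\sim t$ if $s\ne t$ and both lie in $\{1,2,3,4\}$ or both lie in $\{5,6,7,8\}$. Put $\boldsymbol\xi=-\frac12(\mathbf a_1+\dots+\mathbf a_4)$. Set $\tilde{\mathbf a}_k=\mathbf a_k+\boldsymbol\xi$ for $k\le4$ and $\tilde{\mathbf a}_k=\mathbf a_k-\boldsymbol\xi$ for $k\ge5$. The shift $\nu$ is replaced by $\nu+N(\boldsymbol\xi)$. Together with permutations, this reflection generates $W(E_7)$.

For $i,i'\le4<j,j'$, define

$$
J_{ij,i'j'}(\mathbf a)=I\big(\mathbf a;\ \sigma_K(a_i\pm u)\sigma_K(a_j\pm u),\ \sigma_{K'}(a'_{i'}\pm u')\sigma_{K'}(a'_{j'}\pm u')\big),
$$

$$
c_{ij}=\prod_{s\sim i}\sigma_K(a_i+a_s)\prod_{t\sim j}\sigma_K(a_j+a_t),
$$

and define $c'_{i'j'}$ similarly from the primed data.

**Theorem 3.** Suppose that neither $P$ nor $P'$ is a whole lattice of rank two. For generic $\mathbf a$ and $\tilde{\mathbf a}$,

$$
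J_{ij,i'j'}(\mathbf a)=c_{ij}\,c'_{i'j'}\prod_{s<t,\ s\sim t}\mathbf\Gamma(\mathbf a_s+\mathbf a_t)\ J_{ij,i'j'}(\tilde{\mathbf a}). \tag{22}
$$

In particular, (22) holds for all the limits in Theorem 2.

*Proof.* Neither side depends on $\chi$. For the integrals this follows from (10). For the prefactor, two choices of $\chi$ differ by $2\chi_1$ with $\chi_1$ integer-valued. With $N_k=N(\mathbf a_k)$, we have

$$
\sum_{s<t,\ s\sim t}\chi_1(N_s+N_t)=2\sum_k\chi_1(N_k-\nu)-4\chi_1(2\nu)+2\chi_1(N_1+\dots+N_4),
$$

which is even.

*Hyperbolic triples.* We use the following transformation from [4], recalled in [12, Section 4]. If $\sum_{k=1}^8g_k=2Q$ and $\xi=\frac12(Q-g_1-\dots-g_4)$, then, as meromorphic functions,

$$
I_h(g)=\prod_{s<t,\ s\sim t}\gamma^{(2)}(g_s+g_t)\ I_h(g_1+\xi,\dots,g_4+\xi,g_5-\xi,\dots,g_8-\xi).
$$

Under (21) we have $\xi=z(\boldsymbol\xi)$. Substituting (20) into (22) gives this identity, because the elementary factors cancel as follows.

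- The constants in the prefactor multiply to $1$. Each simultaneous shift by $\omega_1$ and $\omega_2$ produces a minus sign. There is an even number of these in each integrand and in the prefactor.
- The left integrand carries $\exp\big(\frac{\pi^2}{6\omega_2^2}(2a_i^2+2a_j^2-\sum a_k^2)\big)$, and the right one carries the same expression in $\tilde a$. We have $\sum\tilde a_k^2=\sum a_k^2$. The prefactor supplies the difference $2(a_i^2-\tilde a_i^2)+2(a_j^2-\tilde a_j^2)$. The primed factors behave identically.
- For $\alpha=1,2$, put $L=n_\alpha(\mathbf a_1+\dots+\mathbf a_4)$. The phases $\mathrm i^{n_\alpha^2}$ agree in the two integrands. They contribute $(-1)^L$ to the prefactor, since $\sum_kn_\alpha(\mathbf a_k)^2$ is even. The signs $(-1)^{n_\alpha}$ in the two integrands differ by $(-1)^L$, and they contribute $1$ to the prefactor.

*Rational halves.* Fix $\Lambda$ of rank two. Regard each side of (22) as a matrix with rows $(P,i,j)$ and columns $(P',i',j')$, where $P$ and $P'$ range over the rational halves. Both matrices have rank at most two. This follows from (16) and Lemma 4, since the prefactor is a row factor times a column factor.

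In each block $(P,P')$ of the left matrix, the $2\times2$ minor with indices $(1,5),(1,6)$ is nonzero. By Andréief's identity it is a nonzero multiple of (9) with $t=a_1$, $t'=a_1'$.

So if the two matrices agree on the blocks $(P_0,P_1)$, $(P_2,P_1)$ and $(P_2,P_3)$, the vanishing of the $3\times3$ minors makes them agree on $(P_0,P_3)$.

Hyperbolic pairs correspond to the bases $(\ell,\ell')$ of $\operatorname{Hom}(\Lambda,\mathbb Z)$ of one orientation. The moves $\ell\mapsto\ell\pm\ell'$ and $\ell'\mapsto\ell'\pm\ell$ generate $SL_2(\mathbb Z)$, and each move keeps one half fixed. Induction on the number of moves proves (22) for all rational $P$ and $P'$.

The remaining triples follow from Lemmas 1(b,c) and 3. ∎

## 6. A new degeneration at $b=\mathrm i$

We now prove (4). Take $\omega_1=1-k+\tau$ and $\omega_2=k-\tau$, and let the integer $k$ tend to $+\infty$. Then

$$
b^2=-1+\frac1{k-\tau}
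$$

tends to $-1$ along a circle tangent to the real axis. The lattice $\Lambda=\mathbb Z+\mathbb Z\tau$ stays fixed. Since $j+l\tau=(j+lk)\omega_1+(j+lk-l)\omega_2$, both halves converge to the lexicographic half

$$
P=\{j+l\tau:\ l>0,\ \text{or}\ l=0\text{ and }j\ge0\}.
$$

Hadamard's theorem and (5) give, for some constant $c$,

$$
\Gamma_P(x)=e^{cx-\eta(1)x^2/4}\,\frac{\Gamma(x)\,(p;p)_\infty}{(pe^{2\pi\mathrm ix};p)_\infty}.
$$

Write $\mathbf x=\big(\frac{\mathrm iy+N}2,\frac{\mathrm iy-N}2\big)$ with $N=j+l\tau$, and denote (3) also by $\mathbf\Gamma_p(\mathbf x)$. Take $\chi=j^2+jl+l^2$ and use $\eta(N)=\eta(1)N-2\pi\mathrm il$. Then

$$
\mathbf\Gamma(\mathbf x)=\mathrm i^{j^2+l^2}e^{c(x+x')}\mathbf\Gamma_p(\mathbf x),\qquad xx'\,\mathbf\Gamma_p(\mathbf x)=-(-1)^l\,\mathbf\Gamma_p(x+1,x'+1). \tag{23}
$$

Apply Theorem 1 with $m=1$, $t=a_1$ and $t'=a_1'$. The factors $e^{c(x+x')}$ cancel by balancing. The phases $\mathrm i^{j^2}$ cancel because $12j^2-2\sum j_k^2\in4\mathbb Z$ whenever $j,j_1,\dots,j_6\in\nu_1+\mathbb Z$ and $\sum j_k=0$. The same holds for $\mathrm i^{l^2}$.

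Put $\hat{\mathbf a}_1=\mathbf a_1+(1,1)$ and $\hat{\mathbf a}_k=\mathbf a_k$ for $k>1$. The second relation in (23) absorbs the polynomial factors. It contributes $(-1)^{2\nu_2}$ on the left and $-1$ on the right. Thus

$$
\int_C4uu'\prod_{k=1}^6\mathbf\Gamma_p(\hat{\mathbf a}_k\pm\mathbf u)\frac{du}{2\pi\mathrm i}=2(-1)^{2\nu_2}\prod_{j<k}\mathbf\Gamma_p(\hat{\mathbf a}_j+\hat{\mathbf a}_k).
$$

Pass to the coordinates $(y,N)$ for $\mathbf u$ and $(y_k,N_k)$ for $\hat{\mathbf a}_k$. Then $\sum y_k=-2\mathrm i$, $4uu'=-(y^2+N^2)$ and $du/2\pi\mathrm i=dy/4\pi$.

The poles in $\Pi$ have $y\in y_k-\mathrm iP$. Under the stated inequalities they lie to the right of $C_d$, at a positive distance, and the poles in $-\Pi$ lie to the left. So for every $N$ we may take $C$ to be $C_d$ with its orientation reversed.

This proves (4) for generic $y_k$. The locally uniform bound of Section 3.1 extends it to the whole stated domain.

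For $\Lambda=\mathbb Z$, the same calculation with $p=0$ and $l=0$ gives (2). By Lemma 3, that case is also the limit of (4) as $\operatorname{Im}\tau\to\infty$ with $N_k\in\mathbb Z+\nu_1$ and generic $y_k$ fixed.

## 7. Conclusion

The complex beta integral (2) is one member of a compact family of beta integrals, indexed by a lattice and two of its halves. The evaluation (9) holds throughout this family. The transformation (22) holds at every boundary limit of the hyperbolic integrals. Theorem 2 lists these limits for every nonzero real value of $b^2$ and every way of approaching it. Lemmas 1 and 3 apply equally to sequences of pairs of rational halves, which describe lens spaces.

The classification concerns limits in which the parameters $\mathbf a_k$ converge on the scale of the shortest lattice vector. It does not cover scalings in which they escape to infinity, such as the Euler-type limits of [3]. We have not treated integrals of type II or those on the root system $A_m$.
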